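\documentclass[11pt,oneside]{article}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\newcommand{\da}{^{\downarrow}}

\begin{document}

\title{A Converse to the Optional Stopping Theorem.\\ On a Problem of Klass and de la Pe\~na}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a predictable nondecreasing process. Assuming that the filtration permits some randomization, we determine all right-continuous adapted processes $X$ such that $\E[X_\tau]=\E[X_0]$ for every finite stopping time with $\E[A_\tau]<\infty$. Up to a uniformly integrable martingale, they are the sums of uniformly integrable martingales of which the $j$-th starts when $A$ passes level $j$ and has conditional $L^1$--norm at most a fixed constant. Cherny's question is the case $A=0$. We then show that any family of such conditions, for instance a bound on the tail of $\tau$, reduces to a single one. Finally, for multilinear $U$--statistics of i.i.d.\ variables, of any order, we give an explicit necessary and sufficient condition for a tail bound to guarantee Wald's equation. For these statistics this solves a problem stated by Klass and de la Pe\~na.
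\end{abstract}

\section{Introduction}

Let $(\Omega,\F,\mathbb F,\P)$ be a filtered probability space that satisfies the usual conditions, and let $X$ be an adapted right-continuous process. Discrete time is included by constant interpolation. We write $X^\tau$ for $X$ stopped at $\tau$, and $\E[Y;D]$ for $\E[Y\1_D]$.

Given a nonempty family $\A$ of measurable $[0,\infty]$--valued processes with nondecreasing paths, put
$$\|\tau\|=\sup_{A\in\A}\E[A_\tau],\qquad \T=\T(\A)=\{\tau\text{ a finite stopping time}:\|\tau\|<\infty\}.$$
If $\A=\{A\}$ we write $\T(A)$. A \emph{clock} is a finite predictable process $A$ with nondecreasing paths and $A_0=0$. Predictability costs little, since a locally integrable increasing process and its compensator define the same class of stopping times. For a clock $A$ and $j=0,1,\dots$, let
$$\G_j=\bigvee\{\F_\tau:\tau\text{ a finite stopping time with }A_\tau\le j\}.$$
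If $A_t=t$ then $\G_j=\F_j$. This paper compares three statements, the last of which refers to a clock.
\begin{enumerate}[label={\rm(\Roman*)},ref={\rm(\Roman*)}]
\item\label{I} $X_\tau\in L^1$ and $\E[X_\tau]=\E[X_0]$ for every $\tau\in\T$.
\item\label{II} $X^\tau$ is a uniformly integrable martingale for every $\tau\in\T$.
\item\label{III} There are a constant $C$ and $\xi,\xi_0,\xi_1,\ldots\in L^1$ with $\E[\xi_j|\G_j]=0$ and $\E[|\xi_j|\,|\,\G_j]\le C$ for all $j$, such that
$$X_t=\E[\xi|\F_t]+\sum_{j\ge0}\E[\xi_j|\F_t],\qquad t\ge0.$$
\end{enumerate}

Statements \ref{I} and \ref{II} are equivalent. Indeed, for $\tau\in\T$ and $D\in\F_t$, comparing $\tau$ with $(\tau\wedge t)\1_D+\tau\1_{D^c}\in\T$ in \ref{I} gives $\E[X_{\tau\wedge t};D]=\E[X_\tau;D]$.

If $\T=\T(A)$ then \ref{III} implies \ref{II}. To see this, call a predictable set $\Gamma$ a \emph{predictable interval} if its sections are intervals containing $0$. Such a set equals $\bigcup_m\lc0,\tau_m\rc$ for some bounded stopping times $\tau_0\le\tau_1\le\cdots$, which are said to \emph{exhaust} it. (If $\rho$ is the d\'ebut of $\Gamma^c$, then $\Gamma^c\cap\lc0,\rho\rc$ is the graph of a predictable time. Announce it by $(\rho_m)$ and take $\tau_m=\rho\wedge\rho_m\wedge m$.) Exhausting $\{A\le j\}$ shows that, for every finite stopping time $\tau$,
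\begin{equation}\label{eq:trace}
D\cap\{A_\tau\le j\}\in\G_j\qquad\text{for all }D\in\F_\tau.
\end{equation}
So the $j$-th martingale in \ref{III} vanishes on $\{A\le j\}$, the series is locally a finite sum, and
\begin{equation}\label{eq:easy}
\sum_j\E\big[|\E[\xi_j|\F_\tau]|\big]\le\sum_j\E[|\xi_j|;A_\tau>j]\le C(1+\E[A_\tau]).
\end{equation}
This yields \ref{II}.

Many classical theorems give sufficient conditions for \ref{I}. In discrete time, \citet{Doob} treats integrable stopping times when $\E[|X_{j+1}-X_j|\,|\,\F_j]\le C$. This is \ref{III} with $A_t=t$ and $\xi_j=X_{j+1}-X_j$. \citet{BG} treat Brownian motion with $A_t=\sqrt t$, and \citet{Novikov} treats the stochastic exponential of a Brownian integral $M$ with $A=e^{\langle M\rangle/2}-1$. For one given stopping time, uniform integrability of $X^\tau$ can be expressed through weak tails; see \citet{AGY} and \citet{HR}.

The question which processes satisfy \ref{I} was asked by \citet{Cherny} for $A=0$, and he settled it for nonnegative $X$. For signed $X$, \citet{Ruf} introduced the following assumption, again for $A=0$:
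\begin{equation}\tag{$\mathfrak R$}\label{R}
\text{for some $\eta\in\T$ there is an $\F_\eta$--measurable uniform random variable $U$.}
\end{equation}
Ruf's Theorem~2 states that, for $\T=\T(0)$, \ref{I} and \eqref{R} make $X$ a uniformly integrable martingale. His Example~1 shows that \eqref{R} cannot be omitted. We use his theorem as the base case of the following converse to the optional stopping theorem.

\begin{theorem}\label{T:1}
Let $A$ be a clock, let $\T=\T(A)$, and assume \eqref{R}. Then \ref{I}, \ref{II}, and \ref{III} are equivalent. If they hold, the infimum of the constants $C$ in \ref{III} is
$$c^*=\inf\Big\{c\ge0:\sup_{\tau\in\T}\E[|X_\tau|-cA_\tau]<\infty\Big\}.$$
\end{theorem}

The proof is in Section~\ref{S:dec}. Section~\ref{S:red} extends the result to arbitrary families $\A$, and Section~\ref{S:ex} shows that two natural strengthenings fail.

One family of interest bounds the tail of $\tau$ by that of a given random variable $T$. For sums $S_n$ of independent centred variables, with $a_n=\E[|S_n|]$, \citet{Klass88} proved that such a bound guarantees Wald's equation exactly when $\E[a_T]<\infty$. Thus a time independent of the summands is the worst case. For $U$--statistics and other martingales, sufficient conditions are due to \citet{CPT}, \citet{PL}, and \citet{PZ}. However, \citet{Klass09} showed that an independent time is not the worst case for $\sum_{i<j\le n}\zeta_i\zeta_j$ with i.i.d.\ centred $\zeta_i$. \citet[Section~2]{KP} record as unsolved the problem of finding, for such symmetric functions, the tails that guarantee Wald's equation.

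Corollary~\ref{C:1} gives a structural answer for every martingale. Theorem~\ref{T:3} in Section~\ref{S:U} gives an explicit answer for all elementary symmetric polynomials of i.i.d.\ variables. In degree two the condition is
$$\E\big[a_T(a_T+|\zeta_1|)\big]<\infty,\qquad\text{with $T$ and $|\zeta_1|$ coupled comonotonically.}$$
We do not obtain an explicit test for general kernels or for summands with different laws.

\section{The decomposition}\label{S:dec}

Given a discrete filtration $(\G_k)$, let $\W$ be the vector space of martingales $Y$ such that $Y^\sigma$ is uniformly integrable for every integrable stopping time $\sigma$. For $Y\in\W$ and $c\ge0$ put
$$v_c(Y)=\sup_\sigma\E[|Y_\sigma|-c\sigma].$$
The supremum is the same over integrable and over bounded stopping times.

\begin{proof}[Proof of Theorem~\ref{T:1}]
By \eqref{eq:easy}, each constant in \ref{III} is at least $c^*$. Assume \ref{II}. Replacing $A$ by $A-A^\eta$ changes neither $\T$ nor $c^*$, and it enlarges each $\G_j$, which only strengthens \ref{III}. We may therefore suppose that $U$ is $\G_0$--measurable.

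With the notation of Lemma~\ref{L:1} below, set $Y_j=X_{\{A\le j\}}$, a $\G_j$--measurable random variable. The events $D$ for which $([0,\infty)\times D)\cap\{A>j\}$ is predictable form a $\sigma$--field. It contains $\F_\tau$ whenever $A_\tau\le j$, so it contains $\G_j$. Now let $\sigma$ be an integrable $(\G_j)$--stopping time. Then $\Gamma=\{A\le\sigma\}$ is a predictable interval, since its complement is the union of the sets $([0,\infty)\times\{\sigma=j\})\cap\{A>j\}$. Lemma~\ref{L:1} applies to $\Gamma$, and $X_\Gamma=Y_\sigma$. If $(\tau_m)$ exhausts $\Gamma$, then $X_{\tau_m}\to Y_\sigma$ in $L^1$ and $A_{\tau_m}\le\sigma$. Hence
$$\E[Y_\sigma]=\E[X_0],\qquad \E[|Y_\sigma|-c\sigma]\le\sup_{\tau\in\T}\E[|X_\tau|-cA_\tau].$$
The first relation gives $Y\in\W$, by the implication \ref{I} $\Rightarrow$ \ref{II}. Lemma~\ref{L:2} gives $v_c(Y)<\infty$ for some $c$, and the second relation gives it for all $c>c^*$.

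For such a $c$ and any $C>c$, take $\xi,\xi_0,\xi_1,\dots$ from Lemma~\ref{L:4}. On $\{A_t\le k\}$, Lemma~\ref{L:1} and \eqref{eq:trace} yield
$$X_t=\E[Y_k|\F_t]=\E\Big[\xi+\sum_{j<k}\xi_j\,\Big|\,\F_t\Big],$$
while $\E[\xi_j|\F_t]=0$ there for $j\ge k$. This is \ref{III}.
\end{proof}

\begin{lemma}\label{L:1}
Let $\T=\T(\A)$ and assume \ref{II} and \eqref{R}. Let $\Gamma$ be a predictable interval, exhausted by $(\tau_m)$ with $\sup_m\|\tau_m\|<\infty$. Then $X_t$ has a limit $X_\Gamma$ as $t$ increases through the section of $\Gamma$ (the last value, if the section has a last point). Moreover, $X_{\tau_m}\to X_\Gamma$ in $L^1$, and $X=\E[X_\Gamma|\F_\cdot]$ on $\Gamma$.
\end{lemma}
\begin{proof}
Put $\theta_m=\tau_m\vee\eta$. If $\mu$ is a finite stopping time of $(\F_{\theta_m})$, monotone convergence gives $\|\theta_\mu\|\le\|\eta\|+\sup_m\|\tau_m\|$, so $\theta_\mu\in\T$. By Ruf's theorem, $(X_{\theta_m})$ is a uniformly integrable martingale. Hence so is $X_{\tau_m}=\E[X_{\theta_m}|\F_{\tau_m}]$. Let $N$ be the c\`adl\`ag martingale closed by its limit. By \ref{II}, $X^{\tau_m}=N^{\tau_m}$ for all $m$, and the assertions follow.
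\end{proof}

\begin{lemma}\label{L:2}
If $U$ is $\G_0$--measurable and $Y\in\W$, then $v_c(Y)<\infty$ for some $c$.
\end{lemma}
\begin{proof}
Otherwise there are bounded $\sigma_n$ with $\E[|Y_{\sigma_n}|]\ge4^nm_n$, where $m_n=1+\E[\sigma_n]$. According to the value of $U$, split $\Omega$ into $\lceil2^nm_n\rceil$ events $D\in\G_0$ with equal values of $\E[1+\sigma_n;D]$. One of them, $D_n$, satisfies
$$\E[\sigma_n;D_n]\le2^{-n},\qquad \E[|Y_{\sigma_n}|;D_n]\ge2^{n-1}.$$
The stopping time $\sigma=\sup_n\sigma_n\1_{D_n}$ is integrable. Since $Y^\sigma$ is uniformly integrable, we get $\E[|Y_\sigma|]\ge2^{n-1}$ for all $n$, a contradiction.
\end{proof}

\begin{lemma}\label{L:3}
Let $Y\in\W$ and $v_c(Y)<\infty$. There is a submartingale $S\ge|Y|$ with $\E[S_0]=v_c(Y)$ and $b_k:=\E[S_{k+1}|\G_k]-S_k\le c$, such that
\begin{equation}\label{eq:S}
\lim_n\E[S_n;\sigma>n]=0\qquad\text{for every integrable stopping time }\sigma.
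\end{equation}
\end{lemma}
\begin{proof}
Let $S_k$ be the essential supremum of $\E[|Y_\theta|-c(\theta-k)\,|\,\G_k]$ over bounded stopping times $\theta\ge k$. It is the increasing limit of finite-horizon Snell envelopes. Thus $\E[S_0]=v_c(Y)$, $\E[S_k]\le v_c(Y)+ck$, and
$$S_k=|Y_k|\vee(\E[S_{k+1}|\G_k]-c).$$
As $\E[S_{k+1}|\G_k]\ge|Y_k|$, we obtain $0\le b_k\le c$.

Fix an integrable $\sigma$ and $\varepsilon>0$. Among integrable stopping times $\tau\ge\sigma$, choose one that maximizes $\E[|Y_\tau|-c\tau]$ up to $\varepsilon$. Let $D=\{\tau>n\}$ and let $\theta\ge n$ be bounded. Compare $\tau$ with the stopping time that equals $\tau\vee\theta$ on $D$ and $\tau$ elsewhere. Since $Y^{\tau\vee\theta}$ is uniformly integrable,
\begin{align*}
\varepsilon&\ge\E[|Y_{\tau\vee\theta}|-|Y_\tau|-c(\theta-\tau)^+;D]\\
&\ge\E[|Y_\theta|-c(\theta-n);D]-\E[|Y_\tau|;D].
\end{align*}
Taking the supremum over $\theta$ gives
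$$\E[S_n;\sigma>n]\le\E[S_n;\tau>n]\le\varepsilon+\E[|Y_\tau|;\tau>n].$$
The last term tends to zero, which proves \eqref{eq:S}.
\end{proof}

The next proof starts from a splitting that for $c=0$ is Krickeberg's decomposition. Its conclusion has an analogue in analysis, the representation of charges as divergences; see \citet{DP}.

\begin{lemma}\label{L:4}
Let $Y\in\W$, $v_c(Y)<\infty$, and $C>c$. Then $Y_k=\E[\xi+\sum_{j<k}\xi_j\,|\,\G_k]$ for all $k$, for some $\xi,\xi_j\in L^1$ with $\E[\xi_j|\G_j]=0$ and $\E[|\xi_j|\,|\,\G_j]\le C$.
\end{lemma}
\begin{proof}
We first split $Y$ into $L^1$--bounded martingales. With $S$ from Lemma~\ref{L:3}, let
$$P^\pm=\frac{S\pm Y}2\ge0,\qquad R^\pm_{k+1}=\frac{P^\pm_{k+1}}{P^\pm_k+b_k/2},$$
where $0/0=1$. Then $\E[R^\pm_{k+1}|\G_k]=1$. For $k>j$ define
$$M^{-1,\pm}_k=P^\pm_0\prod_{0<i\le k}R_i^\pm,\qquad M^{j,\pm}_k=\frac{b_j}2\prod_{j<i\le k}R_i^\pm\quad(j\ge0).$$
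By induction, $P_k^\pm=\sum_{-1\le j<k}M^{j,\pm}_k$. Let $M^j_k=M_k^{j,+}-M_k^{j,-}$ for $k>j$ and $M^j_k=0$ otherwise. Each $M^j$ is a martingale, $Y=\sum_{j\ge-1}M^j$, and
\begin{equation}\label{eq:pieces}
\E[|M^{-1}_k|]\le v_c(Y),\qquad\E[|M^j_k|\,|\,\G_j]\le c\quad(j\ge0).
\end{equation}

These martingales need not be uniformly integrable, so we truncate them. Fix $j\ge-1$ and $\delta>0$. We claim that for some $n>j$,
\begin{equation}\label{eq:trunc}
\E[|M^j_\sigma-M^j_{\sigma\wedge n}|]\le\delta(1+\E[\sigma])\qquad\text{for all bounded }\sigma.
\end{equation}
For $k>j$, the process $H_k=M_k^{j,+}+M_k^{j,-}$ is a martingale, of mean $m$ say, and $|M^j_k|\le H_k\le S_k$. The left side of \eqref{eq:trunc} is at most $2\E[H_n;\sigma>n]$. If the claim fails, there are therefore $\sigma_n$ with $\E[\sigma_n]\le2m/\delta$ and $\E[H_k;\sigma_n>k]\ge\delta/2$ for $j<k\le n$. Along a subsequence, each $\1_{\{\sigma_n>k\}}$ converges weakly in $L^2$ to some $\G_k$--measurable $h_k$. By boundedness this convergence also holds against integrable test functions. Thus
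$$1\ge h_k\ge h_{k+1}\ge0,\qquad\sum_k\E[h_k]\le\frac{2m}\delta,\qquad\E[H_kh_k]\ge\frac\delta2\quad(k>j).$$
Choose $u>0$ with $um\le\delta/4$. The stopping time $\sigma=\inf\{k:h_k\le u\}$ is at most $u^{-1}\sum_kh_k$, hence integrable. But $\E[H_k;\sigma>k]\ge\delta/4$ for all $k>j$, contrary to \eqref{eq:S}. This proves the claim.

Given $\varepsilon>0$, choose $\delta_j>0$ with $\sum_{j\ge-1}\delta_j=\varepsilon$, and corresponding $n_j$ in \eqref{eq:trunc}. Put $\xi'=M^{-1}_{n_{-1}}$, $\xi'_j=M^j_{n_j}$ for $j\ge0$, and
$$Y'_k=\E\Big[\xi'+\sum_{j<k}\xi'_j\,\Big|\,\G_k\Big]=\sum_{j\ge-1}M^j_{k\wedge n_j}.$$
Then $\E[\xi'_j|\G_j]=0$, the bounds \eqref{eq:pieces} apply to $\xi'$ and $\xi'_j$, and $Y'\in\W$ as in \eqref{eq:easy}. The remainder $Y-Y'$ belongs to $\W$ and satisfies $v_\varepsilon(Y-Y')\le\varepsilon$.

Finally, we iterate. Take $\varepsilon_i>0$ with $\sum_{i\ge1}\varepsilon_i=C-c$. Apply the construction to $Y$ with $\varepsilon=\varepsilon_1$, and then to the $i$-th remainder with $(c,\varepsilon)=(\varepsilon_i,\varepsilon_{i+1})$. At time $k$, the $i$-th remainder has $L^1$--norm at most $\varepsilon_i(1+k)$. The random variables obtained from it satisfy \eqref{eq:pieces} with both bounds replaced by $\varepsilon_i$. Summing over all steps gives $\xi$ and the $\xi_j$.
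\end{proof}

\section{A reduction to one clock}\label{S:red}

A family $\A$ can express a bound on the tail or on an Orlicz norm of $\tau$, or a bound on its mean that is uniform over a set of absolutely continuous measures. We now show that such conditions produce no new processes. The proof uses the multiplicative decomposition of positive submartingales; see \citet{YM}.

\begin{theorem}\label{T:2}
Let $\T=\T(\A)$ contain a sequence that increases to infinity, and assume \eqref{R}. Then \ref{I} holds if and only if \ref{III} holds for some clock $B$ with $\T\subset\T(B)$.
\end{theorem}
\begin{proof}
Sufficiency follows from \eqref{eq:easy}. Assume \ref{II}. By Theorem~\ref{T:1}, it is enough to find a clock $B$ with $\T\subset\T(B)$ such that \ref{II} holds on $\T(B)$.

The process $X$ is a local martingale. Write $V=1+|X|=M+L$, with $M$ a local martingale and $L$ a right-continuous clock. Then $\E[L_\tau]<\infty$ for $\tau\in\T$. Let $\Lambda$ be the predictable nondecreasing solution of $\dd\Lambda=\Lambda_-\dd L/V_-$ with $\Lambda_0=1$, and put $Z=V/\Lambda$. Integration by parts gives $\dd Z=\dd M/\Lambda$. So $Z$ is a positive local martingale, and it satisfies \ref{II} because $Z\le V$. For any finite stopping time $\tau$,
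\begin{equation}\label{eq:LZ}
\E[L_\tau]<\infty\text{ and }\E[Z_\tau]=\E[Z_0]\quad\Longrightarrow\quad X^\tau\text{ is of class (D)}.
\end{equation}
Indeed, $V_\tau\in L^1$ by Fatou's lemma, and $V_\sigma=\Lambda_\sigma\E[Z_\tau|\F_\sigma]\le\E[V_\tau|\F_\sigma]$ for $\sigma\le\tau$.

Let $\rho_n=\inf\{t:Z_t>n\}$. Almost surely $\rho_n=\infty$ for large $n$, and each $Z^{\rho_n}$ is a uniformly integrable martingale. For finite $\tau$ it follows that
\begin{equation}\label{eq:f}
f_n(\tau):=\E[Z_{\rho_n};\tau>\rho_n]=\E[Z_0]-\E[Z_\tau;\tau\le\rho_n]\ \downarrow\ \E[Z_0]-\E[Z_\tau].
\end{equation}
We claim that $f_n\to0$ uniformly on $\{\tau\in\T:\|\tau\|\le K\}$ for each $K$.

Otherwise there are $\delta>0$ and $\tau_n\in\T$ with $\|\tau_n\|\le K$ and $f_n(\tau_n)\ge\delta$. By Mazur's lemma there are finite convex combinations $H^n=\sum_{i\ge n}\alpha_i^n\1_{\lc0,\tau_i\rc}$ such that, for every $k$, $H^n_{\rho_k}$ converges almost surely on $\{\rho_k<\infty\}$. The process $H=\liminf_nH^n$ is predictable and nonincreasing, $H_0=1$, and
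$$\E[Z_{\rho_k}H_{\rho_k};\rho_k<\infty]\ge\delta\qquad\text{for all }k.$$
Choose $u\in(0,1)$ with $u\E[Z_0]\le\delta/2$, and let $\Gamma=\{H>u\}$. If the graph of a finite stopping time $\sigma$ lies in $\Gamma$, then $uA_\sigma\le\liminf_n\sum_i\alpha_i^nA_{\tau_i}$ for each $A\in\A$. Hence $\|\sigma\|\le K/u$ by Fatou's lemma. Lemma~\ref{L:1}, applied to $Z$, now gives
$$\delta/2\le\E[Z_{\rho_k};\rho_k<\infty,H_{\rho_k}>u]\le\E[Z_\Gamma;\rho_k<\infty]\to0.$$
This contradiction proves the claim.

Choose $n_1<n_2<\cdots$ such that $f_{n_i}(\tau)\le2^{-i}$ whenever $\|\tau\|\le i$, and define the clock
$$B_t=L_t+\sum_iZ_{\rho_{n_i}}\1_{\{t>\rho_{n_i}\}}.$$
Then $\E[B_\tau]=\E[L_\tau]+\sum_if_{n_i}(\tau)$, which is finite on $\T$. Whenever it is finite, \eqref{eq:f} and \eqref{eq:LZ} show that $X^\tau$ is a uniformly integrable martingale.
\end{proof}

For a tail bound, the clock can be chosen deterministic.

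\begin{corollary}\label{C:1}
Assume that $\F_0$ supports a uniform random variable, and let $T\ge0$ be a finite, unbounded random variable. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $X_\tau\in L^1$ and $\E[X_\tau]=\E[X_0]$ whenever $\P(\tau>t)=O(\P(T>t))$.
\item \ref{III} holds for a deterministic clock $\varphi$ with $\E[\varphi(T)]<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The tail bound and $\E[\varphi(T)]<\infty$ imply $\E[\varphi(\tau)]<\infty$, so (b) implies (a). Assume (a). For $j\ge0$ put
$$t_j=\inf\{t\ge0:\P(T>t)\le2^{-j}\},\qquad x_j(\tau)=\frac{\P(\tau>t_j)}{\P(T>t_j)}.$$
The class in (a) is of the form $\T(\A)$, with $\|\tau\|=\sup_jx_j(\tau)$. Let $B$ be the clock of Theorem~\ref{T:2}. For bounded $\tau$, only finitely many $x_j(\tau)$ are nonzero. Pasting stopping times along events of $\F_0$ and applying Lyapunov's convexity theorem, we see that
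$$\mathcal K=\{(x(\tau),\E[B_\tau]):\tau\text{ bounded}\}\subset c_0\times\mathbb R$$
is convex. It contains the origin.

There is a constant $C$ such that $y\le C(1+\|x\|_\infty)$ on $\mathcal K$. Otherwise, shrinking points of $\mathcal K$ towards the origin would give $\tau_n$ with $\|\tau_n\|\le2^{-n}$ and $\E[B_{\tau_n}]\ge2^n$, and $\sup_n\tau_n$ would lie in $\T\setminus\T(B)$.

Separate $\mathcal K$ from the open convex set $\{y>C(1+\|x\|_\infty)\}$. That set projects onto $c_0$, so the hyperplane is not vertical. We obtain $\gamma\in\mathbb R$ and $\lambda\in\ell^1$ with $y\le\gamma+\sum_j\lambda_jx_j$ on $\mathcal K$. Put
$$\varphi(t)=\sum_j\frac{|\lambda_j|}{\P(T>t_j)}\1_{\{t>t_j\}}.$$
Then $\E[\varphi(T)]<\infty$, and $\E[B_\tau]\le\gamma+\E[\varphi(\tau)]$ for bounded, hence for finite, $\tau$. Thus \ref{I} holds on $\T(\varphi)$, and Theorem~\ref{T:1} yields (b).
\end{proof}

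Suppose that $\mathbb F$ arises by adjoining an independent uniform variable $U$ to a filtration to which $X$ is adapted. Then the bound in (a) can be replaced by $\P(\tau>t)\le\P(T>t)$ for all $t$, because passing from $\tau(\omega,U)$ to $\tau(\omega,KU)\1_{\{U<1/K\}}$ divides the tail by $K$.

\section{Two counterexamples}\label{S:ex}

In Doob's theorem, $\xi_j$ is revealed after one step. In Theorem~\ref{T:1}, no fixed number of steps is enough.

\begin{ex}
Take independent $U,\beta_l,\epsilon_l$, $l\ge1$, where $\P(\beta_l=l)=1/l=1-\P(\beta_l=0)$ and the $\epsilon_l$ are symmetric signs. Reveal $U$ at time $0$, $\beta_l$ at time $l^2+1$, and $\epsilon_l$ at time $(l+1)^2$. Then $X_t=\sum_l\beta_l\epsilon_l\1_{\{(l+1)^2\le t\}}$ satisfies \ref{III} with $A_t=t$, $\xi_{l^2}=\beta_l\epsilon_l$, and all other terms zero.

Suppose that it also satisfied \ref{III} with $\F_{j+m}$--measurable $\xi_j$, for a fixed $m$. Let $N=\E[\xi|\F_\cdot]$ and $n=(l+1)^2$. Then $\E[|\Delta X_n-\Delta N_n|\,|\,\F_{n-m}]\le2mC$. For large $l$, the variable $|\Delta X_n|=\beta_l$ is $\F_{n-m}$--measurable, so $\E[|\Delta N_n|]\ge\E[(\beta_l-2mC)^+]\to1$. This is impossible, as $N$ converges in $L^1$.\qed
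\end{ex}

Theorem~\ref{T:2} does not extend to arbitrary classes of stopping times.

\begin{ex}
Let $X$ be a Brownian motion and let $U$ be $\F_0$--measurable. Let $\mathcal S$ consist of all finite $\tau$ for which $X^\tau$ is uniformly integrable. Suppose that \ref{III} holds for a clock $B$ with $\mathcal S\subset\T(B)$. The hitting time of $1$ is not in $\T(B)$, so the exit times $\theta_n$ from $(-n,1)$ satisfy $\E[B_{\theta_n}]\to\infty$. Choose $n_i$ and $D_i\in\sigma(U)$ with $\P(D_i)=2^{-i}$ and $\E[B_{\theta_{n_i}};D_i]\ge2^i$, and let $\tau=\sup_i\theta_{n_i}\1_{D_i}$. Given $U$, the martingale $X^\tau$ is bounded, and $\E[|X_\tau|]\le2$. Hence $\tau\in\mathcal S$, although $\E[B_\tau]=\infty$.\qed
\end{ex}

\section{An explicit criterion}\label{S:U}

Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d., centred, and not identically zero. Let $\F_n$ be generated by $\zeta_1,\dots,\zeta_n$ and an independent uniform variable $U$, so that stopping times may be randomized. Fix $k\ge1$ and put
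$$X_n=e_k(\zeta_1,\dots,\zeta_n)=\sum_{i_1<\dots<i_k\le n}\zeta_{i_1}\cdots\zeta_{i_k}.$$
We write $S_n=\zeta_1+\dots+\zeta_n$, $S_n^*=\max_{j\le n}|S_j|$, and $a_n=\E[|S_n|]$. We let $\widetilde S$ denote a copy of $S$ that is independent of everything else.

Let $T$ take values in $\{1,2,\dots\}$. Call a stopping time $\tau\ge1$ \emph{dominated} if $\P(\tau\ge n)\le\P(T\ge n)$ for all $n$. For a random variable $Y\ge0$, let $Y\da$ be its nonincreasing rearrangement on $(0,1)$. Define
$$\Phi(Y)=Y\da(U)\,\widetilde S^*_{T\da(U)},\qquad Z_0=1,\qquad Z_{r+1}=\Phi(Z_r).$$
In words, $\Phi$ multiplies $Y$ by the maximum of a fresh walk, whose length has the law of $T$ and is largest where $Y$ is largest. The law of $Z_k$ depends only on the laws of $\zeta$ and $T$.

\begin{theorem}\label{T:3}
The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $X_\tau\in L^1$ and $\E[X_\tau]=0$ for every dominated $\tau$.
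\item $\E[\max_{n\le\tau}|X_n|]<\infty$ for every dominated $\tau$.
\item $\E[Z_k]<\infty$.
\end{enumerate}
For $k=2$ they hold if and only if
\begin{equation}\label{eq:two}
\int_0^1a_{T\da(u)}\big(a_{T\da(u)}+|\zeta|\da(u)\big)\,\dd u<\infty.
\end{equation}
\end{theorem}

For $k=1$, (c) is Klass's condition. As an illustration for $k=2$, let $\P(|\zeta|>x)$ be of exact order $x^{-\alpha}$ with $1<\alpha<2$. Then $a_n$ is of order $n^{1/\alpha}$, and \eqref{eq:two} becomes
$$\sum_n\big(\P(T\ge n)/n\big)^{1-1/\alpha}<\infty.$$

Below, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $k$. For $Y,Z\ge0$ we write $Y\preceq Z$ if $\E[(Y-c)^+]\le\E[(Z-c)^+]$ for all $c\ge0$. Equivalently, $\int_0^uY\da\le\int_0^uZ\da$ for all $u$. Hardy's lemma then gives
\begin{equation}\label{eq:Hardy}
\int_0^1wY\da\le\int_0^1wZ\da\qquad\text{for every nonincreasing }w\ge0.
\end{equation}
We shall also use that $m(x-c)^+\le(mx-c)^+$ for $m\ge1$.

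\begin{proof}[Proof of Theorem~\ref{T:3}]
Dominated convergence gives (b) $\Rightarrow$ (a).

For (c) $\Rightarrow$ (b), let $W^0=1$ and
$$W^r_n=\max\Big\{a_n^{r-|I|}\prod_{i\in I}|\zeta_i|:I\subset\{1,\dots,n\},\ |I|\le r\Big\}.$$
These processes are nondecreasing in $n$, and
$$W_n^{r+1}\le(a_nW^r_n)\vee\max_{j\le n}W^r_{j-1}|\zeta_j|.$$
Fix a dominated $\tau$ and $\lambda>0$. Let $E_j=\{j\le\tau,\ W^r_{j-1}|\zeta_j|>\lambda\}$ and $p_j=\P(E_j|\F_{j-1})$. Stopping just before the partial sums of the $p_j$ exceed $1$ gives $\P(\bigcup_jE_j)\le2\E[1\wedge\sum_jp_j]$. Moreover, $\sum_jp_j\le\tau p$, where $p$ is $\P(w|\zeta|>\lambda)$ evaluated at $w=W^r_\tau$. Therefore
$$\P\Big(\bigcup_jE_j\Big)\le4\E[1-(1-p)^\tau]\le4\P(2W^r_\tau\widetilde S^*_\tau>\lambda).$$
Also $a_\tau W^r_\tau\preceq W^r_\tau\widetilde S_\tau^*$, by Jensen's inequality. Integrating over $\lambda>c$ yields $W^{r+1}_\tau\preceq9W^r_\tau\widetilde S^*_\tau$. By Lemma~\ref{L:5} below and induction, $W^r_\tau\preceq9^rZ_r$. Since $a_\tau W_\tau^{k-1}\le W^k_\tau$, Lemma~\ref{L:6} gives
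$$\E\Big[\max_{n\le\tau}|X_n|\Big]\lesssim\E[Z_k].$$

For (a) $\Rightarrow$ (c), we may suppose that $T$ is unbounded, as (c) is trivial otherwise. We sample in $k$ stages. Split $U$ into independent uniform variables $U_0,\dots,U_k$. Put $\nu_0=0$ and $Y_r=|e_r(\zeta_1,\dots,\zeta_{\nu_r})|$, so that $Y_0=1$. As a function of $Y_r$ and $U_{r+1}$, choose $T_{r+1}$ with the law of $T$ and comonotone with $Y_r$. Then set
$$\ell_{r+1}=\lceil T_{r+1}/(2k)\rceil,\qquad\nu_{r+1}=\nu_r+\ell_{r+1}.$$

Fix $r<k$ and condition on $\F_{\nu_r}$. The next block $z=(\zeta_i)_{\nu_r<i\le\nu_{r+1}}$ is then i.i.d.\ and of known length. The polynomial
$$f(\rho)=\sum_{i=0}^{r+1}\rho^i\,e_{r+1-i}(\zeta_1,\dots,\zeta_{\nu_r})\,e_i(z)$$
satisfies $|f(1)|=Y_{r+1}$. We isolate its linear term by the usual thinning argument. For $\rho\in[0,1]$, retain each entry of $z$ with probability $\rho$, integrate out the other entries in $f(1)$, and average over the choice. The result is $f(\rho)$, so $|f(\rho)|\preceq Y_{r+1}$. The coefficient of $\rho$ is a fixed linear combination of $f(0),f(1/k),\dots,f(1)$. By convexity,
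$$Y_r|\widetilde S_{\ell_{r+1}}|\preceq CY_{r+1}.$$
Symmetrization and L\'evy's inequality give $S^*_n\preceq4|S_n|$, and cutting the walk into $2k$ blocks gives $S_n^*\preceq2kS^*_{\lceil n/(2k)\rceil}$. Hence $\Phi(Y_r)\preceq CY_{r+1}$. The map $\Phi$ is homogeneous, and it preserves $\preceq$ by Lemma~\ref{L:5}. By induction, $Z_k\preceq C|X_{\nu_k}|$.

If $\nu_k\ge n>k$, the longest stage has $\ell_i\ge n/k>1$, whence $T_i>2k(\ell_i-1)\ge k\ell_i\ge n$. So $\P(\nu_k\ge n)\le k\P(T\ge n)$ for $n>k$. Let $\tau=\nu_k$ if $U_0\le\P(T\ge k)/k$, and $\tau=1$ otherwise. This stopping time is dominated. By (a), $X_{\nu_k}\in L^1$, and (c) follows.

Finally, let $k=2$. We have $\E[Z_2]\ge\int_0^1Z_1\da\,a_{T\da}$, while $a_T\preceq Z_1$ and $|\zeta|\preceq Z_1$. By \eqref{eq:Hardy}, (c) implies \eqref{eq:two}. Conversely, \eqref{eq:two} implies $\E[T]<\infty$, because $\inf_na_n/\sqrt n>0$. For dominated $\tau$, Wald's equation for the nonnegative variables $(|\zeta_j|-c)^+$ gives $\max_{j\le\tau}|\zeta_j|\preceq\E[T]\,|\zeta|$. The Hardy--Littlewood inequality and \eqref{eq:Hardy} yield
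$$\E[a_\tau W^1_\tau]\le\int_0^1a_{T\da}\big(a_{T\da}+\E[T]\,|\zeta|\da\big)<\infty,$$
and Lemma~\ref{L:6} gives (b).
\end{proof}

The next lemma is a form of the rearrangement inequality of \citet{FL}.

\begin{lemma}\label{L:5}
Let $Y\preceq Z$, and let $\tau$ be any positive integer-valued random variable with $\tau\da\le T\da$. If $(Y,\tau)$ is independent of $\widetilde S$, then $Y\widetilde S^*_\tau\preceq\Phi(Z)$.
\end{lemma}
\begin{proof}
We may assume that $Z\in L^1$ and, by monotone convergence, that $Y$ and $\tau$ are bounded. Fix $c\ge0$ and let $g_n(y)=\E[(yS_n^*-c)^+]$, with $g_0=0$. The right derivative $g_n'(y)=\E[S^*_n;yS^*_n\ge c]$ is nondecreasing in $n$ and $y$. So $g_n-g_{n-1}$ is nonnegative and nondecreasing, and
$$\E[g_\tau(Y)]=\sum_n\E[(g_n-g_{n-1})(Y);\tau\ge n]\le\int_0^1g_{\tau\da}(Y\da).$$
The function $w=g'_{\tau\da}(Y\da)$ is bounded and nonincreasing. Convexity and \eqref{eq:Hardy} give
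$$\int_0^1\big(g_{\tau\da}(Z\da)-g_{\tau\da}(Y\da)\big)\ge\int_0^1w(Z\da-Y\da)\ge0.$$
Thus $\E[g_\tau(Y)]\le\int_0^1g_{T\da}(Z\da)=\E[(\Phi(Z)-c)^+]$.
\end{proof}

\begin{lemma}\label{L:6}
For every finite stopping time $\tau\ge1$, we have $\E[\max_{n\le\tau}|X_n|]\lesssim\E[a_\tau W^{k-1}_\tau]$.
\end{lemma}
\begin{proof}
Let $\epsilon_1,\epsilon_2,\dots$ be independent symmetric signs on an auxiliary space. For a finite real sequence $z$, padded with zeros, put
$$N_r(z)=\big\|e_r\big((1+\epsilon_1)z_1,(1+\epsilon_2)z_2,\dots\big)\big\|_{L^2}.$$
The constant and the top-degree Walsh coefficients give
\begin{equation}\label{eq:Walsh}
N_r(z)\ge|e_r(z)|,\qquad N_r(z)^2\ge e_r(z_1^2,z_2^2,\dots).
\end{equation}

We begin with a deterministic estimate. Arrange that $|z_1|\ge|z_2|\ge\cdots$. Let $\pi_r=|z_1\cdots z_r|$, with $\pi_0=1$, and put
$$z'=(z_k,z_{k+1},\dots),\qquad s=\|z'\|_2,\qquad R=s+\Big|\sum_{i\ge k}z_i\Big|.$$
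If $f$ and $g$ do not depend on $\epsilon_1$, then
$$\|f+(1+\epsilon_1)g\|^2=\|f+g\|^2+\|g\|^2\asymp\|f\|^2+\|g\|^2.$$
Removing $z_1,\dots,z_{k-1}$ one at a time, we obtain
\begin{equation}\label{eq:peel}
N_m(z)\asymp\max_{r<k}\pi_rN_{m-r}(z'),\qquad m=k-1,k.
\end{equation}
Newton's identities express $e_j$ through power sums. For any finite real sequence $y$ and $1\le j\le k$, they give
$$\Big|j!\,e_j(y)-\Big(\sum_iy_i\Big)^j\Big|\lesssim\|y\|_2\Big(\|y\|_2+\Big|\sum_iy_i\Big|\Big)^{j-1}.$$
With Khintchine's inequality this yields $N_j(z')\lesssim R^j$. It also yields $R^j\lesssim|e_j(z')|+s^j$. Furthermore, for $r<k$,
$$e_k(z_1^2,z_2^2,\dots)\ge\pi_r^2s^{2(k-r)}/(k-r)!.$$
To see this, complete $\{1,\dots,r\}$ to a set of $k$ indices, one index at a time; at each step the unused squares sum to at least $s^2$. Together with \eqref{eq:Walsh} and \eqref{eq:peel}, these bounds show that
$$N_{k-1}(z)\lesssim\max_{r<k}\pi_rR^{k-1-r},\qquad\max_{r<k}\pi_rR^{k-r}\lesssim N_k(z).$$
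For $a>0$, $\delta\in(0,1)$, and $1\le m\le k$ we have $aR^{m-1}\le\delta R^m+\delta^{-k}a^m$. Therefore
\begin{equation}\label{eq:alg}
aN_{k-1}(z)\lesssim\delta N_k(z)+\delta^{-k}\max_{r<k}\pi_ra^{k-r}.
\end{equation}

Next, define $\kappa_n>0$ by $n\E[(\zeta/\kappa_n)^2\wedge|\zeta/\kappa_n|]=1$. By \citet{Klass80}, $\kappa_n\asymp a_n$ with universal constants. Since $\kappa_n^2/n=\E[\zeta^2\wedge\kappa_n|\zeta|]$ is nondecreasing,
\begin{align*}
\sum_{j\le n}\E[\zeta^2;|\zeta|\le\kappa_j]&\le\sum_{j\le n}\kappa_j^2/j\le\kappa_n^2,\\
\sum_{j\le n}\E[|\zeta|;|\zeta|>\kappa_j]&\le\sum_{j\le n}\kappa_j/j\le2\kappa_n.
\end{align*}
For nonnegative adapted $d_j$ one has $\E[(\sum d_j)^{1/2}]\le2\E[(\sum\E[d_j|\F_{j-1}])^{1/2}]$; see \citet[Theorem~20.1]{Burkholder}. Use this on $\{|\zeta_j|\le\kappa_j\}$, and bound the $\ell^2$--norm by the $\ell^1$--norm on the complement. For every predictable $H$ we get
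\begin{equation}\label{eq:H}
\E\Big[\Big(\sum_{j\le\tau}H_j^2\zeta_j^2\Big)^{1/2}\Big]\lesssim\E\Big[a_\tau\max_{j\le\tau}|H_j|\Big].
\end{equation}

Now let $\tau$ be bounded and write $N_r(n)=N_r(\zeta_1,\dots,\zeta_n)$. The process $e_k((1+\epsilon_1)\zeta_1,\dots,(1+\epsilon_n)\zeta_n)$ is a martingale with values in the Hilbert space $L^2$ of the signs. Its norm is $N_k(n)\ge|X_n|$, and its $j$-th increment has norm $\sqrt2\,|\zeta_j|N_{k-1}(j-1)$. Davis's inequality bounds the expected maximum of a Hilbert-space martingale starting at zero by a universal multiple of its expected square function; see \citet{MR}. Combining it with \eqref{eq:H} and \eqref{eq:alg}, we obtain
\begin{align*}
\E\Big[\max_{n\le\tau}N_k(n)\Big]&\lesssim\E\Big[a_\tau\max_{n\le\tau}N_{k-1}(n)\Big]\\
&\lesssim\delta\,\E\Big[\max_{n\le\tau}N_k(n)\Big]+\delta^{-k}\E[a_\tau W^{k-1}_\tau].
\end{align*}
The left side is finite, so for small $\delta$ the first term on the right can be absorbed. Monotone convergence extends the result to all finite $\tau$.
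\end{proof}

\end{document}
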